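# Nearly Beltrami data for the Navier–Stokes equations in $BMO^{-1}$: a scale-invariant theory with sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Zhou stated that periodic data of arbitrary size $M$ in $BMO^{-1}$ generate global solutions if $\operatorname{curl}u_0-\lambda u_0$ has size at most $\varepsilon(b,M)\langle\lambda\rangle^{-b}$, where $0<b<1$. We treat the scale-invariant endpoint $b=0$, with no periodicity or decay and with the explicit threshold $e^{-AM}$. We show that the problem is quantitatively equivalent to the Navier–Stokes problem for an explicit *Reynolds datum*. This gives global existence with $b=0$ for perturbations of bounded Beltrami fields, for data bounded in $\dot B^{-1+3/p}_{p,\infty}$, for random data, and for localized ABC flows. Our thresholds are sharp. The Reynolds datum is lost in the proof of Du and Zhou through a sign error. Without a condition on it, their a priori bound is false, and their statement would imply global regularity for an open dense set of all smooth periodic data.

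## 1. Introduction

We study
$$\partial_tu-\Delta u+\mathbb P\operatorname{div}(u\otimes u)=0,\qquad u(0)=u_0,$$
on $\mathbb R^3$. Data are real and divergence free. A *periodic* datum is $2\pi$-periodic with mean zero. The letters $C,c$ denote positive absolute constants. The letter $A$ denotes a large absolute constant, which may increase from one statement to the next.

### 1.1. Previous results

Koch and Tataru [KT] proved global well-posedness for small data in $BMO^{-1}$. A Beltrami field, $\operatorname{curl}B=\lambda B$, gives a global solution $e^{-\lambda^2t}B$ of any size. The main theorem of Du and Zhou [DZ, Theorem 1.3] is the following statement.

> **(DZ)** For $0<b<1$ and $M>0$ there is $\varepsilon=\varepsilon(b,M)>0$ such that, for all $\lambda$, every periodic datum with
> $$\|u_0\|_{BMO^{-1}}\le M,\qquad \|\operatorname{curl}u_0-\lambda u_0\|_{BMO^{-2}}\le\varepsilon\langle\lambda\rangle^{-b}\tag{1.1}$$
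> has a unique global solution.

Here $BMO^{-2}=\operatorname{div}BMO^{-1}$. Around a Beltrami field, (DZ) allows $BMO^{-1}$ perturbations of size $\varepsilon\lambda^{-1-b}$ [DZ, Corollary 1.8]. The other closest results are these.

- Chemin and Gallagher [CG] prove global existence when the first nonlinear term is smaller than $C^{-1}\exp(-C\|u_0\|^4_{\dot B^{-1}_{\infty,2}})$ in a suitable norm.
- Lei, Lin and Zhou [LLZ] construct large finite-energy solutions from nearly Beltrami data.
- Ciampa and Lucà [CL] prove that $\operatorname{curl}(\phi(\cdot/\ell)B)$ is a global datum for large $\ell$ if $B\in L^q\cap L^\infty$ with $q<\infty$. They leave ABC flows as an open problem.
- Stability is known in Sobolev spaces for periodic Beltrami flows [ELP], and in $BMO^{-1}$ for global solutions with $VMO^{-1}$ data [ADT].
- Palasek [P] shows that data in a fixed ball of $BMO^{-1}$ can produce arbitrarily large shear flows.

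**The proof of (DZ) contains an error.** Let $\operatorname{curl}S_j=\lambda_jS_j$. In Step 2 of [DZ, §4], the expression
$$(\operatorname{curl}S_j)\times S_k+S_j\times\operatorname{curl}S_k=(\lambda_j+\lambda_k)\,S_j\times S_k$$
is rewritten as a gradient plus a divergence. The identity that does this, their Lemma 2.4, applies instead to
$$S_k\times\operatorname{curl}S_j+S_j\times\operatorname{curl}S_k=(\lambda_k-\lambda_j)\,S_j\times S_k.$$
The claimed gain of $(\lambda_j+\lambda_k)^{-1}$ therefore does not occur. Corollary 7 below shows that the resulting estimate is false. We use no result from [DZ].

### 1.2. Definitions

Put
$$\|u\|_X=\sup_{t>0}t^{1/2}\|u(t)\|_\infty+\sup_{x,r}\Big(r^{-3}\int_0^{r^2}\!\!\int_{B(x,r)}|u|^2\Big)^{1/2},\qquad \|u\|_{X_T}=\|u1_{(0,T)}\|_X.$$
We norm $BMO^{-1}$ by $\|f\|_*=\|e^{t\Delta}f\|_X$. Let
$$\mathcal DF(t)=-\int_0^te^{(t-s)\Delta}\mathbb P\operatorname{div}F(s)\,ds,\quad \mathcal B(u,v)=\tfrac12\mathcal D(u\otimes v+v\otimes u),\quad L_V=2\mathcal B(V,\cdot).$$
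By [KT] there is an absolute $\beta\ge1$ with $\|\mathcal B(u,v)\|_{X_T}\le\beta\|u\|_{X_T}\|v\|_{X_T}$. Set $\varepsilon_0=1/(8\beta)$.

A *mild* solution satisfies $u=e^{t\Delta}u_0+\mathcal B(u,u)$. It is *strong* on $(0,T)$ if $u\in X_{T'}$ for all $T'<T$ and $\lim_{\tau\to0}\|u\|_{X_\tau}<1/(2\beta)$. Strong solutions are unique and are smooth for $t>0$ (Section 2).

A strong solution is *$K$-stable* on $(0,T)$ if
$$\|u\|_{X_T}\le K,\qquad \|(I-L_u)^{-1}\|_{X_T\to X_T}\le K.$$
It is *stable* if this holds for some $K$. Every global periodic strong solution is stable (Lemma 9).

We take $\lambda>0$. Negative $\lambda$ follows by reflection, and $\lambda=0$ in (1.1) is the small-data case. Fix a smooth radial $\chi$, supported in $\frac12\le|\xi|\le2$ and equal to $1$ on $\frac34\le|\xi|\le\frac32$. Put $w_0=\chi(D/\lambda)u_0$. The *defect* and the *Reynolds datum* are
$$\delta_\lambda(u_0)=\big\|(\lambda^2-\Delta)^{-1/2}(\operatorname{curl}u_0-\lambda u_0)\big\|_*,\qquad R_\lambda(u_0)=-\frac1{2\lambda^2}\mathbb P\operatorname{div}(w_0\otimes w_0).$$
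The defect is scale invariant, and $R_\lambda(u_0)$ scales like a velocity. Mikhlin multipliers are bounded on $BMO^{-1}$, so
$$\delta_\lambda(u_0)\le C\|\operatorname{curl}u_0-\lambda u_0\|_{BMO^{-2}}.$$
Thus smallness of $\delta_\lambda$ is weaker than the second condition in (1.1), even with $b=0$.

### 1.3. Results

**Theorem 1 (reduction).** Let $M,K\ge1$, $\lambda>0$ and $0<T\le\infty$. Suppose that $u_0\in BMO^{-1}(\mathbb R^3)$ and $\delta>0$ satisfy
$$\|u_0\|_*\le M,\qquad \delta_\lambda(u_0)\le\delta\le K^{-4}e^{-AM}.$$
If one of the data $u_0$, $R_\lambda(u_0)$ has a $K$-stable solution on $(0,T)$, then the other has a $Ke^{AM}$-stable solution on $(0,T)$. Their respective solutions $u$ and $U$ satisfy
$$\|u-e^{t\Delta}u_0-U\|_{X_T}\le K^2e^{AM/2}\,\delta\log\tfrac1\delta\le\delta^{1/2}\log\tfrac1\delta .$$

**Theorem 2 (global existence with $b=0$).** Let $M\ge1$ and $\lambda>0$. If
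$$\|u_0\|_*\le M,\qquad\delta_\lambda(u_0)\le e^{-AM},\qquad\|R_\lambda(u_0)\|_*\le\varepsilon_0,$$
then $u_0$ has a unique global strong solution. It is stable, and $\|u-e^{t\Delta}u_0\|_X\le1$.

The bound on the Reynolds datum does not depend on $M$, in contrast with the nonlinear smallness condition of [CG]. It holds automatically in many cases.

**Corollary 3.** Let $M\ge1$. The conclusion of Theorem 2 holds in each of the following cases.

**(a)** $u_0=B+v$, where $\operatorname{curl}B=\lambda B$, $\|B\|_*\le M$ and $\|v\|_*\le e^{-AM}$. In this case $\|u-e^{-\lambda^2t}B\|_X\le e^{AM/2}\|v\|_*$.

**(b)** On $\mathbb R^3$ or $\mathbb T^3$, for some $3\le p<\infty$,
$$\|u_0\|_*+\|u_0\|_{\dot B^{-1+3/p}_{p,\infty}}\le M,\qquad\delta_\lambda(u_0)\le e^{-A_pM},$$
where $A_p$ depends only on $p$.

**(c)** $u_0$ is periodic, $\|u_0\|_*\le M$, and $\delta_\lambda(u_0)\le\min\{e^{-AM},\,c/(M\lambda)\}$.

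**(d)** With probability at least $1-C/\lambda$, for $u_0=\sigma\lambda N^{-1/2}\sum_{n=1}^Ng_nf_n$. Here the $g_n$ are independent standard Gaussians. The $f_n$ are a real orthonormal basis, for normalized measure on $\mathbb T^3$, of the span of the curl eigenfields with eigenvalues in $[\lambda,\lambda+h]$. The parameters satisfy
$$4\le h\le e^{-Am}\lambda,\qquad m=1+\sigma\sqrt{\log\lambda},\qquad\sigma>0.$$

Part (a) replaces the radius $\varepsilon\lambda^{-1-b}$ by one independent of $\lambda$, for every bounded Beltrami field on $\mathbb R^3$. Part (c) contains (DZ) with $b=1$.

The next result addresses the question of [CL].

**Corollary 4 (ABC flows).** Let $\gamma\in\mathbb R^3$ be arbitrary, let
$$B=\gamma_1(0,\sin x_1,\cos x_1)+\gamma_2(\cos x_2,0,\sin x_2)+\gamma_3(\sin x_3,\cos x_3,0),$$
and let $\phi\in W^{1,\infty}(\mathbb R^3)$. Then $\operatorname{curl}(\phi(\cdot/\ell)B)$ has a global strong solution for all large $\ell$ in each of these cases:

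1. $\gamma_1^2=\gamma_2^2=\gamma_3^2$;
2. $\gamma_1^2=\gamma_2^2$, and $\phi$ is a Schwartz function invariant under rotations about the $x_3$-axis;
3. $|\gamma|^2\|\phi^2\|_{BMO}\le c$.

For every $\gamma$, case 3 includes some $\phi\in C_c^\infty$ equal to $1$ on the unit ball.

Both thresholds in Corollary 3(c) are optimal, up to the constants $A$ and $c$, for the estimate $\|u-e^{t\Delta}u_0\|_X\le1$.

**Theorem 5 (sharpness).** There are smooth periodic data with global solutions and the following properties.

**(a)** For every large $M$: $u_0=B+v$ with $\operatorname{curl}B=3B$, $\|u_0\|_*\le M$, and
$$\|v\|_*+\delta_3(u_0)+\|R_3(u_0)\|_*\le e^{-cM},\qquad\|u-e^{t\Delta}u_0\|_X\ge cM.$$

**(b)** For $1\le\Theta\le M^2$ and all sufficiently large $\lambda\in\sqrt2\,\mathbb N$:
$$\|u_0\|_*\le M,\qquad\delta_\lambda(u_0)\le\frac{\Theta}{M\lambda},\qquad\|u-e^{t\Delta}u_0\|_X\ge c\,\Theta.$$

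If the Reynolds datum is unrestricted, the class (1.1) approximates all smooth periodic dynamics.

**Theorem 6.** There is an absolute $M_*$ with the following property. Let $U$ be a smooth periodic solution on $[0,T]$, or a global one with $T=\infty$. Let $0<\tau<T$ and $\epsilon>0$. For all large $\lambda\in\sqrt2\,\mathbb N$ there is a smooth periodic $u_0$, with a stable solution $u$ on $(0,T)$, such that
$$\|u_0\|_*\le M_*,\qquad\|\operatorname{curl}u_0-\lambda u_0\|_{BMO^{-2}}\le\frac{C(U,\tau,\epsilon)}\lambda,\qquad\sup_{\tau\le t<T}\|u(t)-U(t)\|_\infty\le\epsilon.$$

Let **(Reg)** be the assertion that every smooth periodic datum has a global smooth solution.

Let **S(Θ)** be the following assertion: for each $M\ge1$ there are $\varepsilon,K>0$ such that, for all $\lambda>0$, every periodic datum with $\|u_0\|_*\le M$ and $\delta_\lambda(u_0)\le\min\{\varepsilon,\Theta/(M\lambda)\}$ has a global strong solution with $\|u\|_X\le K$. Corollary 3(c) proves S(Θ) for small $\Theta$.

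**Corollary 7.**

1. For every $b<1$ and $\varepsilon>0$, data satisfying (1.1) with $M=M_*$ produce global solutions with $\min_{1\le t\le2}\|u(t)\|_\infty$ arbitrarily large.
2. Suppose that for $M=M_*$, one $b<1$ and one $\varepsilon>0$, all smooth data satisfying (1.1) have global smooth solutions. Then global data are open and dense among all smooth periodic data in the $C^\infty$ topology.
3. S(Θ) holds for every $\Theta$ if and only if (Reg) holds.

Part 1 contradicts the bound at the end of Step 2 in [DZ, §4].

**Scope.** We neither prove the bare existence statement (DZ) for $b<1$ nor construct a blow-up that refutes it. By part 2, any blow-up that persists under small smooth perturbations of a periodic datum would refute it. Forced blow-up is constructed in [O], and an announcement of unforced blow-up is reported in [V]. We use neither.

**Credit for methods.** The transfer from high to low frequencies goes back to [BP] and is developed in [CP, P, CH]. Representing a stress by modulated Beltrami waves is due to [DS]. The square-root iteration in Theorem 6 is Palasek's, and he suggested that general targets should be reachable [P]. What is new in Theorem 6 is that the data are nearly Beltrami. The compactness argument in Corollary 7 is in the spirit of [T]. Theorem 5(a) uses the Meshalkin–Sinai instability [MS] and Arnold's energy–enstrophy form.

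## 2. Tools

We write $(\operatorname{div}F)_i=\partial_jF_{ij}$. We use the following standard facts [KT, LR, KNSS].

- $\|\mathcal DF\|_X\le C\sup_tt\|F(t)\|_\infty+C\sup_{x,r}r^{-3}\int_0^{r^2}\int_{B(x,r)}|F|$.
- $\|\operatorname{div}F\|_*+\|\mathbb P\operatorname{div}F\|_*\le C\|F\|_{BMO}\le C\|F\|_\infty$.
- $\|\nabla^ke^{t\Delta}\mathbb P\operatorname{div}F\|_\infty\le C_kt^{-(k+1)/2}\|F\|_\infty$.
- A bounded datum $a$ has a mild solution bounded by $2\|a\|_\infty$ for $t\le c\|a\|_\infty^{-2}$. Bounded mild solutions are unique and smooth for $t>0$, with derivatives controlled by their sup norm.

The definition of $X$ and the first fact give
$$\|f\|_X\le C\sup_te^{t/8}\|f(t)\|_\infty,\qquad\|\mathcal DF\|_X\le C\sup_te^{t/8}\|F(t)\|_\infty.\tag{2.1}$$

Two strong solutions with the same datum satisfy
$$\|u-u'\|_{X_\tau}\le\beta(\|u\|_{X_\tau}+\|u'\|_{X_\tau})\|u-u'\|_{X_\tau}.$$
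So they agree for small times, and afterwards by uniqueness of bounded mild solutions. In particular, strong solutions inherit periodicity. For smooth periodic data they are the classical solutions.

**Lemma 8.** Let $V\in X_T$ and $\|(I-L_V)^{-1}\|\le\Lambda$, with $\Lambda\ge1$. Let $a$ be a datum and put $g=e^{t\Delta}a+\mathcal B(V,V)-V$. If $8\beta\Lambda^2\|g\|_{X_T}\le1$, then $a$ has a mild solution $V+z$ with
$$\|z\|_{X_T}\le2\Lambda\|g\|_{X_T}\le\frac1{4\beta},\qquad\|(I-L_{V+z})^{-1}\|\le2\Lambda.$$

*Proof.* The map $z\mapsto(I-L_V)^{-1}(g+\mathcal B(z,z))$ preserves the ball of radius $r=2\Lambda\|g\|_{X_T}$. Its Lipschitz constant there is at most $2\beta\Lambda r\le\frac12$. At the fixed point, $\|L_z\|\le2\beta r\le1/(2\Lambda)$, and a Neumann series gives the last bound. ∎

Taking $V=0$, or taking $V$ to be a solution, gives two consequences.

**(S1)** If $\|e^{t\Delta}a\|_{X_T}\le\varepsilon_0$, then $a$ has a $2$-stable solution on $(0,T)$, of norm at most $2\|e^{t\Delta}a\|_{X_T}$.

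**(S2)** If $a$ has a $K$-stable solution $U$ on $(0,T)$, then every $a'$ close enough to $a$ in $BMO^{-1}$ has a $2K$-stable solution $U'$, and $\|U'-U\|_{X_T}\le2K\|a'-a\|_*$.

For a bounded time interval $J$ we have
$$\|L_{V1_J}\|\le C|J|^{1/2}\|V\|_{L^\infty(J\times\mathbb R^3)}.\tag{2.2}$$
For the first part of the $X$ norm, this follows from $\|f(s)\|_\infty\le s^{-1/2}\|f\|_X$ and
$$t^{1/2}(t-s)^{-1/2}s^{-1/2}\le(t-s)^{-1/2}+s^{-1/2}.$$
By Minkowski's inequality, the second part of $\|\mathcal DF\|_X$ is at most $\int\|\mathbb P\operatorname{div}F(s)\|_*\,ds\le C\int\|F(s)\|_\infty\,ds$. Since $\int_Js^{-1/2}ds\le2|J|^{1/2}$, (2.2) follows.

Let $J_1,\dots,J_n$ be consecutive intervals partitioning $(0,T)$. Causality gives $L_{V1_{J_i}}L_{V1_{J_k}}=0$ for $i<k$. Therefore
$$I-L_V=(I-L_{V1_{J_1}})\cdots(I-L_{V1_{J_n}}).\tag{2.3}$$

**Lemma 9.** A strong solution in $X_T$, $T<\infty$, is stable on $(0,T)$. A global strong solution with $\liminf_{t\to\infty}\|U(t)\|_*=0$ is stable on $(0,\infty)$. The latter condition holds for global periodic solutions and for global $H^\infty(\mathbb R^3)$ solutions.

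*Proof.* By (2.3), it suffices to find a finite partition with all $\|L_{U1_{J_i}}\|<1$. A short initial interval works by the definition of a strong solution. Bounded intervals away from $t=0$ are handled by (2.2). If $\|U(t_0)\|_*\le\varepsilon_0$, then (S1) gives
$$\|U1_{(2t_0,\infty)}\|_X\le C\|U(t_0+\cdot)\|_X\le C\|U(t_0)\|_*,$$
which handles the tail.

The last assertion follows from the energy inequality. On $\mathbb T^3$, $\|U\|_*\le C\|\nabla U\|_2$. On $\mathbb R^3$, $\|U\|_*^4\le C\|U\|_3^4\le C\|U\|_2^2\|\nabla U\|_2^2$. ∎

## 3. The linearized operator

Multiplying the inverses of the factors in (2.3) costs at least $e^{CM^2}$ when the background has size $M$. The transport structure reduces this to $e^{CM}$.

**Proposition 10.** Let $w_0$ be divergence free, with spectrum in $|\xi|\le2$ and $\|w_0\|_\infty\le M$, where $M\ge1$. Put $w=e^{-t}w_0$. Then $\|(I-L_w)^{-1}\|_{X_T\to X_T}\le e^{CM}$ for all $T\le\infty$.

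*Proof.* Partition $(0,\infty)$ into at most $CM^3$ intervals of length $cM^{-2}$, followed by a half-line starting after time $CM$. By (2.1) and (2.2), we can arrange $\|L_{w1_J}\|\le\frac12$ on each piece. So $I-L_w$ is invertible on every $X_T$, by (2.3).

By causality it suffices to prove the bound for $T=\infty$. By linearity it suffices to estimate $f=(I-L_w)^{-1}g$ when $g$ is supported in one piece $J$. Then $f$ vanishes before $J$, and $\|f1_J\|_X\le2\|g\|_X$. If $J$ is the half-line, we are done.

Otherwise write $J=(t_0,t_1]$. The field $f_1=(L_wf)(t_1)$ is divergence free, and
$$\|f_1\|_{C^{1/2}}\le CM\|g\|_X\int_J(t_1-s)^{-3/4}s^{-1/2}ds\le CM^{3/2}\|g\|_X.$$
Here the $C^{1/2}$ norm includes the sup norm.

For $t>t_1$ we have $f=L_wf$. So $f$ is the bounded mild solution of the linearized equation with datum $f_1$ at time $t_1$. It is smooth for $t>t_1$ and locally bounded in $C^{1/2}$ up to $t_1$.

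Let $F_{ij}=w_if_j$, so that $\operatorname{div}F=f\cdot\nabla w$. The expression $(I-\mathbb P)\operatorname{div}F=\nabla\Delta^{-1}\partial_i\partial_jF_{ij}$ is unchanged when $F$ is transposed. Hence
$$\partial_tf+w\cdot\nabla f-\Delta f=G:=-\operatorname{div}F+2(I-\mathbb P)\operatorname{div}F.$$
We estimate the low frequencies of $G$ through $F$ and the high frequencies through $\operatorname{div}F$:
$$\|G\|_{C^{1/2}}\le C\big(\|F\|_\infty+\|f\cdot\nabla w\|_{C^{1/2}}\big)\le CMe^{-t}\|f\|_{C^{1/2}}.$$

Let $Y_s^{t,x}$, $s\le t$, be the backward stochastic characteristics of $\partial_t+w\cdot\nabla-\Delta$. The Feynman–Kac formula reads
$$f(t,x)=\mathbb Ef_1(Y_{t_1}^{t,x})+\int_{t_1}^t\mathbb EG(s,Y_s^{t,x})\,ds.$$
The noise is additive, so pathwise
$$|Y_s^{t,x}-Y_s^{t,y}|\le e^{\Gamma(t)-\Gamma(s)}|x-y|,\qquad\Gamma(t)=\int_0^t\|\nabla w\|_\infty\le CM.$$
Thus $n(t)=e^{-\Gamma(t)}\|f(t)\|_{C^{1/2}}$ satisfies
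$$n(t)\le\|f_1\|_{C^{1/2}}+CM\int_{t_1}^te^{-s}n(s)\,ds.$$
Gronwall's lemma gives $\sup_{t>t_1}\|f(t)\|_\infty\le e^{CM}\|g\|_X$. Finally,
$$f=g+L_w(f1_J)+L_w(f1_{(t_1,\infty)}),$$
and (2.1) yields $\|f\|_X\le e^{CM}\|g\|_X$. ∎

## 4. Proof of Theorem 1

Write $R=R_\lambda(u_0)$ and $e_0=(\operatorname{curl}-\lambda)w_0$. A multiplier with $C_c^\infty$ symbol maps $BMO^{-1}$ to $L^\infty$. By scaling and the identity $w_0\cdot\nabla w_0=\frac12\nabla|w_0|^2-w_0\times\operatorname{curl}w_0$,
$$\|w_0\|_\infty\le CM\lambda,\quad\|e_0\|_\infty\le C\delta\lambda^2,\quad\operatorname{div}(w_0\otimes w_0)=\tfrac12\nabla|w_0|^2-w_0\times e_0.\tag{4.1}$$

In the rest of this section we rescale to $\lambda=1$. Put $w=e^{-t}w_0$ and $\eta=\delta\log(1/\delta)$. Every smallness condition below follows from one of the form $K^3e^{CM}\eta\le1$. This holds for large $A$, because
$$\eta\le4\delta^{3/4}\le4K^{-3}e^{-3AM/4}.$$

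**Lemma 11.** We have $\|e^{t\Delta}u_0-w\|_X\le C\delta$ and $\|R\|_\infty\le CM\eta$. Moreover,
$$E:=e^{t\Delta}u_0-w+\mathcal B(w,w)-e^{t\Delta}R\quad\text{satisfies}\quad\|E\|_X\le CM\eta.$$

*Proof.* On divergence-free fields, $(\operatorname{curl}+1)(\operatorname{curl}-1)=-\Delta-1$. With $d=(1-\Delta)^{-1/2}(\operatorname{curl}-1)u_0$, this gives
$$u_0-w_0=\frac{(1-\chi(D))(1-\Delta)^{1/2}}{-\Delta-1}(\operatorname{curl}+1)\,d.$$
The symbol is smooth and of order zero, so $\|u_0-w_0\|_*\le C\delta$. Next,
$$e^{t\Delta}w_0-e^{-t}w_0=-\int_0^te^{-(t-s)}e^{s\Delta}(\operatorname{curl}+1)e_0\,ds.$$
The spectrum of $e_0$ lies in $\frac12\le|\xi|\le2$, so $\|e^{s\Delta}(\operatorname{curl}+1)e_0\|_\infty\le C\delta e^{-s/8}$. The first claim now follows from (2.1).

The spectrum of $R$ lies in $|\xi|\le4$. By its definition and by (4.1), its Littlewood–Paley pieces satisfy
$$\|\dot\Delta_jR\|_\infty\le C\min\{2^jM^2,\,M\delta\}.$$
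The part of $R$ below frequency $2^j$ is $O(2^jM^2)$, so these pieces sum to $R$. Hence
$$\|R\|_\infty\le CM\delta\log(2+M/\delta)\le CM\eta.$$
By Bernstein's inequality, $\nabla R$ obeys the same bound.

Finally, integration by parts in time gives
$$\mathcal B(w,w)=\int_0^t2e^{-2s}e^{(t-s)\Delta}R\,ds=e^{t\Delta}R-e^{-2t}R+\mathcal D(e^{-2s}\nabla R).$$
By (2.1), the last two terms have $X$ norm at most $CM\eta$. ∎

The next estimate says that $w$ hardly interacts with a field of small amplitude, even one that is large in $X$:
$$\|L_wV\|_{X_T}+\|L_wL_V\|\le CM\min\{\|V\|_{L^\infty_{t,x}},\|V\|_{X_T}\}.\tag{4.2}$$
The bound by $\|V\|_{X_T}$ is the bilinear estimate. For the other bound, (2.1) gives $\|L_wV\|_{X_T}\le CM\|V\|_{L^\infty_{t,x}}$. Apply the same inequality to $L_Vf$, using
$$\|L_Vf(t)\|_\infty\le C\|V\|_{L^\infty_{t,x}}\|f\|_{X_T}\int_0^t(t-s)^{-1/2}s^{-1/2}ds\le C\|V\|_{L^\infty_{t,x}}\|f\|_{X_T}.$$

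We combine (4.2) with the identity
$$(I-L_w)(I-L_V)=I-L_{w+V}+L_wL_V.\tag{4.3}$$

Let $T_1=c(M\eta)^{-2}$ with $c$ small. By Lemma 11, (S1) and the local theory for bounded data, $R$ has a $2$-stable solution $U_1$ on $(0,T_1)$, and $|U_1|\le CM\eta$.

**From $U$ to $u$.** Suppose that $R$ has a $K$-stable solution $U$ on $(0,T)$. It equals $U_1$ before $T_1$ and is bounded by $KT_1^{-1/2}$ afterwards. So $|U|\le CKM\eta$, and (4.2) gives
$$\|L_wU\|_{X_T}+\|L_wL_U\|\le CKM^2\eta.$$
By (4.3), Proposition 10 and a Neumann series, $\|(I-L_{w+U})^{-1}\|\le2Ke^{CM}$.

The residual of $w+U$ for the datum $u_0$ is
$$e^{t\Delta}u_0+\mathcal B(w+U,w+U)-(w+U)=E+L_wU.$$
It has norm at most $CKM^2\eta$. Lemma 8 gives a mild solution
$$u=w+U+z,\qquad\|z\|_{X_T}\le K^2e^{CM}\eta.\tag{4.4}$$
It is strong, because $w+U$ is bounded and $\|z\|_{X_T}\le1/(4\beta)$. It is $Ke^{CM}$-stable by Lemma 8.

**From $u$ to $U$.** Suppose that $u_0$ has a $K$-stable solution $u$ on $(0,T)$, and put $V=u-w$. Apply the first part to $U_1$. By uniqueness, $V=U_1+z$ on $(0,\min\{T,T_1\})$, where $\|z\|_{X_{T_1}}\le e^{CM}\eta$. For $T_1\le t<T$,
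$$\|V(t)\|_\infty\le(K+CM)T_1^{-1/2}\le CKM^2\eta.$$
Applying (4.2) separately to $z1_{(0,T_1)}$ and to the bounded remainder gives
$$\|L_wV\|_{X_T}+\|L_wL_V\|\le Ke^{CM}\eta.$$
By (4.3), $I-L_V$ is invertible, and
$$\|(I-L_V)^{-1}\|=\|(I-L_u+L_wL_V)^{-1}(I-L_w)\|\le CKM.$$

The residual of $V$ for the datum $R$ is $-(E+L_wV)$. Lemma 8 gives a mild solution $U=V+z'$ with $\|z'\|_{X_T}\le K^2e^{CM}\eta$. It is strong because $\lim_{\tau\to0}\|V\|_{X_\tau}\le e^{CM}\eta<1/(4\beta)$, and it is $CKM$-stable.

In both directions, the estimate in Theorem 1 follows on replacing $w$ by $e^{t\Delta}u_0$, using Lemma 11. ∎

## 5. Global existence

**Proof of Theorem 2.** By (S1), $R$ has a global $2$-stable solution with $\|U\|_X\le\frac14$. Enlarge $A$ and apply Theorem 1 with $K=2$. Since $\delta^{1/2}\log(1/\delta)\le2/e<\frac34$, the estimate follows. ∎

We now estimate $R$ for general $\lambda$. By (4.1), $\Delta R=\frac1{2\lambda^2}\mathbb P\operatorname{div}\nabla(w_0\times e_0)$. So for $\rho>0$,
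$$(1-e^{\rho^2\Delta})R=-\frac1{2\lambda^2}\mathbb P\operatorname{div}\int_0^{\rho^2}\nabla e^{s\Delta}(w_0\times e_0)\,ds.$$
The integrand is bounded by $Cs^{-1/2}M\delta\lambda^3$. Hence
$$\|(1-e^{\rho^2\Delta})R\|_*\le C\rho\lambda M\delta.\tag{5.1}$$
Consequently, for every constant matrix $\Sigma$,
$$\|R\|_*\le C\rho\lambda M\delta+C\lambda^{-2}\|e^{\rho^2\Delta}(w_0\otimes w_0)-\Sigma\|_\infty.\tag{5.2}$$

**Proof of Corollary 3.**

*(a)* Rescale to $\lambda=1$. The spectrum of $B$ lies on the unit sphere, so $\|B\|_\infty\le CM$. The field $V=e^{-t}B$ is a solution, and its residual for the datum $B+v$ is $e^{t\Delta}v$. Apply Proposition 10 and Lemma 8.

*(c)* By (4.1), $w_0\times e_0$ has mean zero and $R=\frac1{2\lambda^2}\mathbb P(w_0\times e_0)$. Thus
$$\|R\|_*\le C\|\nabla\Delta^{-1}R\|_\infty\le C\|R\|_{L^6(\mathbb T^3)}\le CM\lambda\,\delta_\lambda(u_0),\tag{5.3}$$
and Theorem 2 applies.

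*(b)* Take $\delta=e^{-A_pM}$ and $\rho=\lambda^{-1}\delta^{-1/2}$. We have $\|w_0\|_p\le CM\lambda^{1-3/p}$. On $\mathbb R^3$, and on $\mathbb T^3$ when $\rho\le1$, the operator $e^{\rho^2\Delta}:L^{p/2}\to L^\infty$ has norm at most $C\rho^{-6/p}$. So (5.2) gives
$$\|R\|_*\le CM\delta^{1/2}+CM^2\delta^{3/p}.$$
On $\mathbb T^3$ with $\rho>1$, (5.3) gives $\|R\|_*\le CM\delta^{1/2}$. In each case Theorem 2 applies if $A_p$ is large.

*(d)* Here $w_0=u_0$. Comparing the lattice points in the shell with their unit cubes gives $N\ge c\lambda^2h$. The law of $u_0$ is translation invariant. Therefore $\Sigma=\mathbb E(u_0\otimes u_0)$ is constant, and
$$\mathbb E|u_0(x)|^2=\sigma^2\lambda^2,\qquad\mathbb E|e_0(x)|^2\le\sigma^2\lambda^2h^2.$$

By Bernstein's inequality, the sup norm of a trigonometric polynomial of degree at most $3\lambda$ is at most twice its maximum on a fixed grid of $C\lambda^3$ points. Gaussian tail bounds then show that, with probability at least $1-C/\lambda$,
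$$\|u_0\|_\infty\le Cm\lambda,\qquad\|e_0\|_\infty\le Cm\lambda h.$$
On this event we may take $M=Cm$ and $\delta=Cmh/\lambda$. Choose $\rho=c/(m^2h)\le1$, so that the first term of (5.2) is at most $\varepsilon_0/2$.

Fix $x$ and a unit vector $\nu$. The quantity $\lambda^{-2}e^{\rho^2\Delta}[(\nu\cdot u_0)^2](x)$ is a nonnegative quadratic form $g^{\mathsf T}Hg$ with $\operatorname{tr}H\le\sigma^2$. The periodic heat kernel at time $\rho^2$ is at most $C\rho^{-3}$. Hence
$$\|H\|\le C\sigma^2\rho^{-3}N^{-1}\le\sigma^2\theta,\qquad\theta:=Cm^6(h/\lambda)^2\le1,$$
and so $\|H\|_{HS}\le\sigma^2\theta^{1/2}$. By [LM, Lemma 1],
$$\Pr\big(|g^{\mathsf T}Hg-\operatorname{tr}H|>2\|H\|_{HS}\sqrt s+2\|H\|s\big)\le2e^{-s}.$$

Take $s=4\log\lambda$. Use a union bound over the grid and over six vectors $\nu$ whose squares $\nu\otimes\nu$ span the symmetric matrices. With probability at least $1-C/\lambda$, the second term of (5.2) is at most $Cm^2\theta^{1/2}\le Cm^5e^{-Am}$. For large $A$, all hypotheses of Theorem 2 hold. ∎

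## 6. Modulated Beltrami fields

We write $\langle\cdot\rangle$ for the spatial mean.

**Proposition 12.** Let $B_1,\dots,B_n$ be real finite sums of plane waves with $\operatorname{curl}B_j=B_j$, and let $\alpha_j\in W^{1,\infty}(\mathbb R^3)$. Put
$$W=\sum_j\alpha_j(x)B_j(\lambda x),\qquad u_0^\lambda=\operatorname{curl}W,$$
$$F_0=\sum_{i,j}\alpha_i\alpha_j\langle B_i\otimes B_j\rangle,\qquad a=-\tfrac12\mathbb P\operatorname{div}F_0.$$
Then
$$\|u_0^\lambda\|_*\le C\sum_j\|\alpha_j\|_\infty\|B_j\|_\infty,\qquad\delta_\lambda(u_0^\lambda)\le\frac C\lambda\sum_j\|\nabla\alpha_j\|_\infty\|B_j\|_\infty.\tag{6.1}$$
Suppose that $a$ has a stable solution $U$ on $(0,T)$. Then for large $\lambda$, $u_0^\lambda$ has a stable solution $u^\lambda$ on $(0,T)$. For each $0<\tau<T$, as $\lambda\to\infty$,
$$\|u^\lambda-e^{t\Delta}u_0^\lambda-U\|_{X_T}\to0,\qquad\sup_{\tau\le t<T}\|u^\lambda(t)-U(t)\|_\infty\to0.\tag{6.2}$$

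*Proof.* Let $r=\sum_j\nabla\alpha_j\times B_j(\lambda x)$. Then
$$u_0^\lambda=\lambda W+r,\qquad(\operatorname{curl}-\lambda)u_0^\lambda=\operatorname{curl}r.\tag{6.3}$$
The kernel of $(\lambda^2-\Delta)^{-1/2}$ has $L^1$ norm $1/\lambda$, and $\|\operatorname{curl}f\|_*\le C\|f\|_\infty$. This proves (6.1).

In what follows, the constants in $O(\cdot)$ depend on the $\alpha_j$ and $B_j$. The operator $\chi(D/\lambda)$ fixes $B_j(\lambda\cdot)$, and its commutator with $\alpha_j$ is $O(1/\lambda)$ on $L^\infty$. So $w_0/\lambda=W+O(1/\lambda)$ uniformly.

The difference $W\otimes W-F_0$ is a finite sum of terms $Fe^{i\lambda k\cdot x}$ with $k\ne0$ and $F\in W^{1,\infty}$. One integration by parts gives
$$\|e^{\rho^2\Delta}(Fe^{i\lambda k\cdot x})\|_\infty\le\frac C{\lambda|k|}\big(\rho^{-1}\|F\|_\infty+\|\nabla F\|_\infty\big).\tag{6.4}$$
Also $\|e^{\rho^2\Delta}F_0-F_0\|_\infty=O(\rho)$. Taking $\rho=\lambda^{-1/2}$ and using (5.1), we obtain
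$$\|R_\lambda(u_0^\lambda)-a\|_*=O(\lambda^{-1/2}).$$

Existence of $u^\lambda$ and the first limit in (6.2) follow from (S2) and Theorem 1. For the second limit, (6.4) gives
$$\sup_{t\ge\tau}\|e^{t\Delta}u_0^\lambda\|_\infty\le C\tau^{-1/2}\|e^{\tau\Delta/2}W\|_\infty\to0.\qquad∎$$

**Proof of Corollary 4.** After rescaling, the datum is $\operatorname{curl}(\phi(x)B(\ell x))$. We have
$$\langle B\otimes B\rangle=\tfrac12\big(|\gamma|^2I-\operatorname{diag}(\gamma_1^2,\gamma_2^2,\gamma_3^2)\big).$$
By Proposition 12, it suffices that
$$a=\tfrac14\mathbb P\operatorname{div}\big(\phi^2\operatorname{diag}(\gamma_1^2,\gamma_2^2,\gamma_3^2)\big)$$
has a global stable solution.

In case 1, $a=0$.

In case 2, $a=\frac14(\gamma_3^2-\gamma_1^2)\,\mathbb P(0,0,\partial_3\phi^2)$ lies in $H^\infty$ and is axisymmetric without swirl. Such data have global $H^\infty$ solutions by the theorem of Ladyzhenskaya and Ukhovskii–Yudovich; see [LMNP]. Lemma 9 gives stability.

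In case 3, $\|a\|_*\le C|\gamma|^2\|\phi^2\|_{BMO}\le\varepsilon_0$, and (S1) applies.

For the final assertion take $\phi=\vartheta(\kappa\log|x|)$, where $\vartheta$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Since $\log|x|\in BMO$ and $\vartheta^2$ is Lipschitz, $\|\phi^2\|_{BMO}=O(\kappa)$. ∎

### Prescribing the Reynolds datum

Let $a$ be any smooth periodic datum. Put $\mathcal N(a)=\|\nabla\Delta^{-1}a\|_\infty$, so that $\|a\|_*\le C\mathcal N(a)$. The symmetric tensor
$$S_{ij}=\partial_i\Delta^{-1}a_j+\partial_j\Delta^{-1}a_i$$
satisfies $\operatorname{div}S=a$.

Let $\nu$ range over the six vectors $(\mathbf e_i\pm\mathbf e_j)/\sqrt2$, $i<j$. The matrices $\nu\otimes\nu$ form a basis of the symmetric matrices. So $S=\sum_\nu s_\nu\,\nu\otimes\nu$, with $s_\nu$ smooth and $\|s_\nu\|_\infty\le C\mathcal N(a)$.

Complete each $\nu$ to a positively oriented orthonormal basis $(\nu',\nu'',\nu)$. For any $m>0$ with $m^2\ge2\max_\nu\|s_\nu\|_\infty$, set
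$$B_\nu=\nu'\cos(\nu\cdot x)-\nu''\sin(\nu\cdot x),\qquad\alpha_\nu=2\sqrt{m^2+s_\nu}.$$
Then $\operatorname{curl}B_\nu=B_\nu$ and $\langle B_\nu\otimes B_\nu\rangle=\frac12(I-\nu\otimes\nu)$. The means of the cross terms vanish. Therefore
$$-\tfrac12F_0=\sum_\nu(m^2+s_\nu)(\nu\otimes\nu-I).$$
This differs from $S$ by a constant matrix and a scalar function times $I$. Both are annihilated by $\mathbb P\operatorname{div}$. So the limiting datum in Proposition 12 is exactly $a$.

For $\lambda\in\sqrt2\,\mathbb N$, the resulting $u_0^\lambda$ is smooth and periodic. By (6.1),
$$\|u_0^\lambda\|_*\le Cm,\qquad\delta_\lambda(u_0^\lambda)\le\frac{C\|\nabla S\|_\infty}{m\lambda}.\tag{6.5}$$

We also need the norm used in (1.1). Let $\Delta^{-1}$ annihilate constants. For smooth $F$ on $\mathbb T^3$ and $k\in\mathbb Z^3\setminus\{0\}$,
$$\nabla\Delta^{-1}(Fe^{ik\cdot x})=-\frac{ik}{|k|^2}Fe^{ik\cdot x}+O_F(|k|^{-2})$$
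uniformly in $x$. To see this, expand $F$ in Fourier series. On modes $|n|\le|k|/2$ the symbol changes by $O(|n|/|k|^2)$, and the remaining coefficients decay rapidly.

Apply this to (6.3), using $r-\langle r\rangle=\operatorname{div}\nabla\Delta^{-1}r$. For large $\lambda$ we obtain
$$\mathcal N(u_0^\lambda)\le Cm,\qquad\|(\operatorname{curl}-\lambda)u_0^\lambda\|_{BMO^{-2}}\le C\|\nabla\Delta^{-1}r\|_\infty=O(1/\lambda).\tag{6.6}$$

**Proof of Theorem 6.** The solution $U$ is stable by Lemma 9. Apply the construction to $a=U(0)$ with $m^2=1+2\max_\nu\|s_\nu\|_\infty$. For large $\lambda$ it gives a smooth periodic datum $a'$ with
$$\mathcal N(a')\le C_1\sqrt{1+\mathcal N(a)},$$
where $C_1$ is absolute. The solution from $a'$ is stable on $(0,T)$ and as close to $U$ on $[\tau,T)$ as we wish. We can therefore repeat the construction with $a'$ in place of $a$.

The iterates of the increasing map $x\mapsto C_1\sqrt{1+x}$ converge to its positive fixed point $x_*$. So after $n\ge1$ steps, where $n$ depends only on $\mathcal N(a)$, the datum satisfies $\mathcal N\le x_*+1$. Make the error at each step at most $\epsilon/n$. At the last step $\lambda$ may be any sufficiently large element of $\sqrt2\,\mathbb N$, and (6.6) bounds the defect. Take $M_*=C(x_*+1)$. ∎

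**Proof of Corollary 7.** For any $b<1$ and $\varepsilon>0$, the data of Theorem 6 satisfy (1.1) when $\lambda$ is large.

*Part 1.* Apply Theorem 6 to $U=\Theta e^{-t}(\sin x_3,\cos x_3,0)$, with $T=\infty$ and $\Theta$ arbitrarily large.

*Part 2.* Openness follows from Lemma 9 and (S2). For density, let $U$ be the local solution from a smooth periodic datum $a$, and let $\tau>0$ be small. Theorem 6 gives solutions $u_n\to U$ uniformly on $[\tau/2,\tau]$, and these are global by hypothesis. Parabolic smoothing and interpolation give $u_n(\tau)\to U(\tau)$ in $C^\infty$. Each $u_n(\tau)$ is a global datum, and $U(\tau)\to a$ in $C^\infty$ as $\tau\to0$.

*Part 3.* Assume S(Θ) for all $\Theta$. Suppose that a smooth periodic $a$ has a solution $U$ with finite maximal time $T^*$. Apply the construction once, with $m$ fixed. By (6.5), the data $u_0^\lambda$ satisfy the hypotheses of S(Θ), with fixed $M$ and $\Theta$, for all large $\lambda$. So $\|u^\lambda\|_X\le K$. By (6.2), $\|U\|_{X_T}\le K+M$ for every $T<T^*$. Then $U$ is bounded near $T^*$, a contradiction.

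Conversely, assume (Reg) and fix $\Theta$. By (5.3), all the relevant Reynolds data lie in the set $\mathcal K$ of periodic data with $L^6$ norm at most $C\Theta$. This set is compact in $BMO^{-1}$, because it is weakly compact in $L^6$ and $\nabla\Delta^{-1}:L^6(\mathbb T^3)\to L^\infty$ is compact.

For $a\in\mathcal K$ we have $\|e^{t\Delta}a\|_\infty\le C\Theta t^{-1/4}$, so (S1) gives a local strong solution. It is smooth for $t>0$, global by (Reg), and stable by Lemma 9. By (S2) and compactness, one stability constant works for all $a\in\mathcal K$. Theorem 1 now gives S(Θ). ∎

## 7. Proof of Theorem 5

**Part (b).** Apply the construction of Section 6 to $a=\kappa\Theta(\sin x_3,\cos x_3,0)$, whose solution is $U=e^{-t}a$. Take $m=c_0M$, with $c_0$ so small that (6.5) gives $\|u_0^\lambda\|_*\le M$.

We have $\|S\|_{W^{1,\infty}}\le C\kappa\Theta$ and $\Theta\le M^2$. So for a small absolute $\kappa$, this $m$ is admissible and (6.5) gives $\delta_\lambda\le\Theta/(M\lambda)$. Since $\|U\|_X\ge c\Theta$, the claim follows from (6.2).

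**Part (a).** We work with curl eigenvalue $1$. Rescaling by $3$ at the end makes the data $2\pi$-periodic. Write $x=x_1$, $z=x_3$ and $\alpha=\frac23$. Take
$$u_0=m(\sin z,\cos z,0)-(0,0,\alpha p_0\sin\alpha x),\qquad 0<p_0\le1,$$
where $m=c_0M$ and $c_0$ is small enough that $\|u_0\|_*\le M$.

The solution is independent of $x_2$, so it is global and smooth. Write $(u_1,u_3)=(-\psi_z,\psi_x)$ with $\langle\psi\rangle=0$. Put $\{f,g\}=f_xg_z-f_zg_x$ and $\zeta=(\Delta+1)\psi$. Then
$$\partial_t\Delta\psi+\{\psi,\zeta\}=\Delta^2\psi,\qquad\psi(0)=m\cos z+p_0\cos\alpha x.\tag{7.1}$$
The symmetry $\psi(-x,-z)=\psi(x,z)$ is preserved, and the frequencies lie in $\alpha\mathbb Z\times\mathbb Z$. Hence
$$\psi=H(t)\cos z+\varphi,\qquad\varphi=p(t)\cos\alpha x+\tilde\psi,$$
where $\tilde\psi$ contains only frequencies $|k|>1$.

*An invariant cone.* Let $Q=\langle\zeta\Delta\psi\rangle=\sum_k|k|^2(|k|^2-1)|\hat\psi_k|^2$. Testing (7.1) with $\zeta$ gives
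$$Q'=-2\sum_k|k|^4(|k|^2-1)|\hat\psi_k|^2\le-2Q.$$
Since $Q(0)<0$, we have $Q<0$ for all time. Thus $p>0$, and
$$\sum_{|k|>1}|k|^2(|k|^2-1)|\hat\psi_k|^2\le\tfrac12\alpha^2(1-\alpha^2)p^2=\tfrac{10}{81}p^2.$$
It follows that $\|\varphi\|_{H^2}\le Cp$, and that $\zeta=\frac59p\cos\alpha x+\tilde\zeta$ with $\langle\tilde\zeta^2\rangle\le\frac{10}{81}p^2$. By Cauchy–Schwarz,
$$Z:=\langle\zeta\sin^2z\cos\alpha x\rangle=\tfrac5{36}p-\tfrac12\langle\tilde\zeta\cos2z\cos\alpha x\rangle\in\Big[\tfrac{5-\sqrt{10}}{36}p,\ \tfrac{5+\sqrt{10}}{36}p\Big].$$

*Growth in the cone.* Let $q=-4\langle\psi\sin\alpha x\sin z\rangle$, so that $|q|\le Cp$ and $q(0)=0$. We have
$$\{\psi,\zeta\}=H\sin z\,\zeta_x+\{\varphi,\zeta\}.$$
For a fixed smooth test function $f$, $\langle\{\varphi,\zeta\}f\rangle=\langle\zeta\{f,\varphi\}\rangle=O(p^2)$. Testing (7.1) with $\cos z$, $\cos\alpha x$ and $\sin\alpha x\sin z$ gives
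$$H'=-H+O(p^2),\qquad p'=\frac\alpha2Hq-\alpha^2p+O(p^2),$$
$$q'=\frac{4\alpha}{1+\alpha^2}HZ-(1+\alpha^2)q+O(p^2).$$

Fix a small absolute $\theta>0$ and let $m$ be large. Let $t_*\le1$ be maximal such that $p\le\theta m$ and $m/4\le H\le2m$ on $[0,t_*]$. On this interval $q'\ge cmp$, so $q\ge0$. The sum $y=p+q$ therefore satisfies
$$p\le y\le Cp,\qquad c_1my\le y'\le C_2my,$$
with $c_1,C_2$ independent of $\theta$. Consequently
$$\int_0^{t_*}p^2\,dt\le\frac{y(t_*)^2}{2c_1m}\le C\theta^2m,\qquad|H-me^{-t}|\le C\theta^2m.$$
For small $\theta$, the constraints on $H$ thus hold strictly on $[0,t_*]$.

Choose $p_0=e^{-c_1m/2}$. If $t_*=1$, then $y(1)\ge e^{c_1m/2}$, which contradicts $y\le C\theta m$. Hence $t_*<1$ and $p(t_*)=\theta m$. Moreover $1\le y(t_*)\le p_0e^{C_2mt_*}$, so $t_*\ge c_1/(2C_2)$.

At time $t_*$, the coefficient of $\sin\alpha x$ in the third component of $u-e^{t\Delta}u_0$ has modulus at least $\alpha(\theta m-p_0)$. Therefore $\|u-e^{t\Delta}u_0\|_X\ge cM$.

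Finally, $v=(0,0,-\alpha p_0\sin\alpha x)$ satisfies $\|v\|_*\le Cp_0$. The defect is at most $C\|v\|_*$. The Reynolds datum has norm at most $CM\|v\|_*$, because $\mathbb P\operatorname{div}(B\otimes B)=0$. The sum of these three quantities is at most $e^{-cM}$ for large $M$. ∎
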